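\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\C{\mathbf{C}}
\newcommand\Qbar{\overline{\mathbf{Q}}}
\newcommand\card{\operatorname{card}}

\title{\Large The optimal bound for the number of algebraic points of bounded relative degree on a transcendental graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
{\small Surroca proved that a compact transcendental analytic graph contains fewer than $\gamma D^3N^2$ algebraic points of degree $\le D$ and height $\le N$, for arbitrarily large $N$. We extend this bound, with a smaller constant and with separate heights for the two coordinates, to all points, of any degree, having a proportion at least $1/D$ of their conjugates on the graph. We prove that in this form it is optimal in both $D$ and $N$.}
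\end{quote}

\begin{quote}
\textbf{R\'esum\'e.}
{\small Nous \'etendons la borne $\gamma D^3N^2$ de Surroca aux points de degr\'e quelconque dont une proportion au moins $1/D$ des conjugu\'es est sur le graphe, et montrons qu'elle est alors optimale.}
\end{quote}

\noindent\textbf{Version fran\c caise abr\'eg\'ee}

\medskip

Soit $f$ analytique et transcendante sur $D(0,R)$, et soit $0<r<R$. Le \emph{degr\'e relatif} d'un point alg\'ebrique du graphe de $f$ au-dessus de $|z|\le r$ est le quotient de son degr\'e par le nombre de ses conjugu\'es situ\'es sur ce graphe. Soit $\sigma^*_{D,N}$ le nombre de points de degr\'e relatif $\le D$ et de hauteur $\le N$. Les th\'eor\`emes \ref{lower} et \ref{upper} donnent, pour $R\ge 2r$ et \`a des constantes absolues pr\`es,
$$\sup_f\ \liminf_{N\to\infty}\frac{\sigma^*_{D,N}}{N^2}\asymp\frac{D^3}{\log^2(R/r)}.$$
Si les hauteurs des deux coordonn\'ees sont major\'ees par $M$ et $N$, la borne devient $\gamma D^3MN$. Aucun de ces trois exposants ne peut \^etre diminu\'e, m\^eme pour le degr\'e ordinaire.

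\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

\section{Introduction and results}

Let $f$ be analytic on a disc $D(0,R)$ and transcendental over $\C(z)$. Its graph may contain a single algebraic point, as that of $e^z$ does. By a theorem of St\"ackel \cite{stackel}, it may also contain one above every algebraic number of the disc. One therefore counts these points by their degree and their absolute logarithmic height $h$.

Fix $0<r<R<\infty$ and put
$$\Gamma=\{(z,f(z)):|z|\le r\},\qquad \lambda=\log\frac Rr,\qquad c_0=\log\frac{R^2+r^2}{2rR}=\log\cosh\lambda .$$
For real $D\ge1$ and $M,N>0$, let $\sigma_{D,M,N}$ be the number of points $\xi=(\alpha,\beta)\in\Gamma\cap\Qbar^2$ with
$$[\Q(\xi):\Q]\le D,\qquad h(\alpha)\le M,\qquad h(\beta)\le N .$$
We omit the index $M$ when $M=N$. Surroca (\cite{s02}, and \cite{s06}, Th.~1.3) proved that
\begin{equation}\label{surroca}
\liminf\frac{\sigma_{D,N}}{D^3N^2}\le\frac{72}{c_0^2}
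\end{equation}
when one of $D$, $N$ is fixed and the other tends to infinity. She also showed that, for fixed $D$, the lower limit cannot be replaced by an upper limit.

We count a larger set. If $\xi$ is an algebraic point of a set $Z\subset\C^2$, its \emph{relative degree} in $Z$ is
$$\delta(\xi,Z)=\frac{[\Q(\xi):\Q]}{\card\{\text{conjugates of $\xi$ over $\Q$ that lie in $Z$}\}} .$$
Let $\Sigma^*_{D,M,N}$ be the set of $\xi=(\alpha,\beta)\in\Gamma\cap\Qbar^2$ with
$$\delta(\xi,\Gamma)\le D,\qquad h(\alpha)\le M,\qquad h(\beta)\le N,$$
and let $\sigma^*_{D,M,N}$ be its cardinality. Clearly $\sigma_{D,M,N}\le\sigma^*_{D,M,N}$. No bound is imposed on the degree, so Northcott's theorem does not even show that $\Sigma^*_{D,M,N}$ is finite.

Our first result provides graphs with many points at \emph{every} large height.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ with the following property. For all $R>r>0$ and every $D\ge1$, there is a transcendental analytic function $f$ on $D(0,R)$ such that, for all sufficiently large $N$,
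$$\sigma^*_{D,N}\ge \frac{c}{(1+\lambda)^2}\,D^3N^2 .$$
\end{theorem}

The matching upper bound strengthens (\ref{surroca}).

\begin{theorem}[Upper bound for the cardinality of $\Sigma^*_{D,M,N}$]\label{upper}
Let $f$ be a transcendental analytic function on $D(0,R)$. Let $D\ge1$, $M>0$, $N>0$ be continuous non-decreasing functions of a real parameter $t$, such that $DM$ and $DN$ tend to infinity with $t$. Then
$$\liminf_{t\to\infty}\frac{\sigma^*_{D,M,N}}{D^3MN}\le\frac{32}{\lambda c_0}.$$
In particular, if $\gamma>32/(\lambda c_0)$, then for every $D\ge1$ there are arbitrarily large $N$ with $\sigma^*_{D,N}<\gamma D^3N^2$.
\end{theorem}

Together the two theorems give the exact order of magnitude in the height, the relative degree and the radii.

\begin{corollary}\label{exact}
For $R\ge2r$ and $D\ge1$ we have, with absolute implied constants,
$$\sup_f\ \liminf_{N\to\infty}\frac{\sigma^*_{D,N}}{N^2}\asymp\frac{D^3}{\log^2(R/r)},$$
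where $f$ runs over the transcendental analytic functions on $D(0,R)$.
\end{corollary}

Theorem \ref{upper} also improves (\ref{surroca}) for the ordinary degree, in two ways. First, the constant is always smaller, and as $r\to R$ it has order $\lambda^{-3}$ instead of $\lambda^{-4}$. Secondly, $MN$ replaces $\max(M,N)^2$. The following examples show that, even for the ordinary degree, none of the three exponents in $D^3MN$ can be lowered, however much the other two are raised.

\begin{proposition}\label{examples}
Let $R>r>0$. Each of the following holds for some transcendental analytic function on $D(0,R)$ and some constant $C$:

\noindent i) $\sigma_{1,\,C\log k,\,Ck}\ge k$ for all large $k$;

\noindent ii) $\sigma_{1,\,Ck,\,C\log k}\ge k$ for all large $k$;

\noindent iii) $\sigma_{D,\,C\log D}\ge C^{-1}(D/\log D)^3$ for all large $D$.
\end{proposition}

The interval $[-r,r]$ contains $\gg Q^2$ rationals of height $\le\log Q$. Taking $M=\log Q$ and $N=\varepsilon Q^2/\log Q$ in Theorem \ref{upper}, with $\varepsilon$ small, we therefore obtain the next statement.

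\begin{corollary}\label{rationals}
Suppose that a transcendental analytic function $f$ on $D(0,R)$ takes algebraic values of bounded degree on $\Q\cap[-r,r]$. Then there is $\varepsilon>0$ such that, for arbitrarily large $Q$, some $\alpha\in\Q\cap[-r,r]$ satisfies $h(\alpha)\le\log Q$ and $h(f(\alpha))>\varepsilon Q^2/\log Q$.
\end{corollary}

Here (\ref{surroca}) only gives $\varepsilon Q$, and the rigidity theorem of Marques \cite{marques} for entire functions only excludes $O(\log Q)$. The exponent $2$ is optimal: Marques and Moreira \cite{mm} construct transcendental entire functions for which $f(p/q)$ is rational with denominator less than $q^{8q^2}$ when $q>1$.

Other work concerns the set of $N$ for which a bound holds. For a fixed number field, Gasbarri \cite{gasbarri} obtains $N^{2+\varepsilon}$ on long intervals of heights. Bounds valid for all $N$ have the form $O(e^{\varepsilon N})$ in general \cite{pila91}, and are polynomial in $N$ under further hypotheses on $f$ (see for instance \cite{masser}, \cite{cy}).

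The proof of Theorem \ref{upper} keeps the extrapolation of \cite{s02}, which goes back to Schneider. It starts instead from an auxiliary function of the kind introduced by Waldschmidt \cite{w81}, and makes the familiar use of several small conjugates in the product formula. The main novelty of this paper is the construction behind Theorem \ref{lower}. Proposition \ref{examples} uses classical material: interpolation series in the manner of St\"ackel, and the special points of the modular function, whose role in point counting is well known from \cite{pila11}.

Two questions are not settled here. For the ordinary degree, with $D$ fixed and $M=N$, we only show that the best exponent of $N$ lies between $1$ and $2$. By Theorem \ref{lower}, an argument that applies equally to the relative degree cannot lower it. Also, the function in Theorem \ref{lower} depends on $D$, and we do not know whether one function can serve for all $D$.

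\section{Proof of Theorem \ref{lower}}

The graph will be a limit of branches of algebraic curves $P_n=0$, where
\begin{equation}\label{rec}
P_0=x^q-2,\qquad P_1=y^q-x,\qquad P_{n+1}=P_n+P_{n-1}(P_{n-1}+E_n)\quad(n\ge1),
\end{equation}
and the $E_n$ are small polynomials. The intersection number of two consecutive branches doubles at each step, while the degree doubles only every second step. The role of $E_n$ is to separate the intersection points at a small cost in height.

\subsection{Two lemmas}

Both lemmas are variants of standard ones (see \cite{w81} and \cite{w}, Chapters 3 and 4). They will be used again in Section \ref{secupper}. We write $|F|_r=\max_{|z|\le r}|F(z)|$.

\begin{lemma}\label{box}
Let $F_1,\dots,F_L$ be analytic on $D(0,R)$ and bounded there by $B$. Let $H,V>0$ satisfy $\lambda LH\ge(V+\lambda+1)^2$. Then there are integers $p_i$, not all zero, with $|p_i|\le e^H$ and
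$$\Big|\sum p_iF_i\Big|_r\le LB\Big(4+\frac{3V+1}{\lambda}\Big)e^{H-V}.$$
\end{lemma}

\begin{proof}
There are more than $e^{LH}$ integer vectors with $0\le p_i\le e^H$. For each of them write $\sum p_iF_i=\sum_k a_k(z/r)^k$. Cauchy's inequality gives $|a_k|\le LBe^{H-\lambda k}$. For $0\le k<k_0=\lceil V/\lambda\rceil$, divide the square of side $2LBe^{H-\lambda k}$ centred at $0$ into $\lceil e^{V-\lambda k}\rceil^2$ equal squares. This sorts the vectors $(a_k)_{k<k_0}$ into boxes, and the logarithm of the number of boxes is at most
$$2\sum_{k<k_0}(1+V-\lambda k)\le 2\Big(\frac V\lambda+1\Big)+2V+\frac{V^2}{\lambda}\le\frac{(V+\lambda+1)^2}{\lambda}\le LH .$$
So two integer vectors give the same box. For their difference, $|a_k|\le3LBe^{H-V}$ when $k<k_0$, and $\sum_{k\ge k_0}|a_k|\le(1+1/\lambda)LBe^{H-V}$.
\end{proof}

\begin{lemma}\label{liouville}
Let $P\in\Z[x,y]$ have degrees at most $T_1$ in $x$ and $T_2$ in $y$, and at most $L$ non-zero coefficients, each of modulus $\le e^H$. Suppose that $|P|\le e^{H-U}$ on a set $Z\subset\C^2$. If $\xi=(\alpha,\beta)\in Z$ is algebraic and $P(\xi)\ne0$, then
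$$U\le\delta(\xi,Z)\big(H+\log L+T_1h(\alpha)+T_2h(\beta)\big).$$
\end{lemma}

\begin{proof}
At a finite place of $\Q(\xi)$ we have $|P(\xi)|\le\max(1,|\alpha|)^{T_1}\max(1,|\beta|)^{T_2}$. At a complex embedding the same holds with an extra factor $Le^H$. A proportion $1/\delta(\xi,Z)$ of the embeddings send $\xi$ into $Z$, and for these the extra factor can be replaced by $Le^{H-U}$. Now apply the product formula to $P(\xi)$.
\end{proof}

\subsection{Choice of parameters and the polynomials $P_n$}

Let $q=\max(1,\lfloor\sqrt{D/8}\rfloor)$. Then $q^2\ge D/32$, and either $q=1$ or $8q^2\le D$. Put
$$\ell=\lambda+6,\qquad \rho_0=\frac1{50},\qquad\rho=\rho_0e^{-\ell},\qquad K=10^{10},\qquad\eta=\frac1{4\cdot10^{6}} .$$
Note that $\rho/6\ge e^{-2\ell}$. For $n\ge1$ put
$$s_n=2^{n-1},\quad a_n=q\,2^{\lfloor n/2\rfloor},\quad b_n=q\,2^{\lfloor (n-1)/2\rfloor},\quad H_n=\frac{K\ell s_n}{q^2},\quad\tau_n=\frac{2^{-n}}{100},$$
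and let $m_n$ be the least integer with $3^{m_n}\ge e^{2H_n}$. We have $a_nb_n=q^2s_n$ and $b_n\le a_n\le2b_n$, and $H_n/b_n$ is non-decreasing.

Give $x^iy^j$ the weight $2i+3j$, and order the monomials by weight, then lexicographically. The polynomials $E_n$ in (\ref{rec}) will satisfy the two conditions below, and a third one stated in \S\ref{curves}.

\medskip
\noindent i) $E_n\in2\cdot3^{-m_n}\Z[x,y]$, and its monomials have weight at most $b_n$.

\noindent ii) The sum of the moduli of the coefficients of $E_n$ is at most $2^{-b_n}\tau_n$.
\medskip

Every statement about $P_n$ below assumes these conditions for $E_1,\dots,E_{n-1}$ only.

Let $w_0=2q$, $w_1=3q$ and $w_{n+1}=2w_{n-1}$. This sequence is increasing and $\{w_{n-1},w_n\}=\{2a_n,3b_n\}$, so $b_n\le w_{n-1}/2$. By induction, the leading term of $P_n$ is $x^{w_n/2}$ for $n$ even and $y^{w_n/3}$ for $n$ odd. Thus the leading terms of $P_{n-1}$ and $P_n$ are $x^{a_n}$ and $y^{b_n}$ in some order, and
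\begin{equation}\label{dim}
\dim_\Q\Q[x,y]/(P_{n-1},P_n)\le a_nb_n=q^2s_n .
\end{equation}
In particular, the common zeros of $P_{n-1}$ and $P_n$ are algebraic and finite in number.

\begin{lemma}\label{irr}
For $n\ge1$, the polynomial $P_n$ is irreducible over $\Q$.
\end{lemma}

\begin{proof}
Modulo $2$, the recursion reads $\bar P_{n+1}=\bar P_n+\bar P_{n-1}^2$. So the origin is the only common zero of $\bar P_{n-1}$ and $\bar P_n$ over $\overline{\mathbf F}_2$. Moreover $\bar P_n$ has the same linear part as $\bar P_1$, and this part is not zero.

Suppose that $P_n=AB$ with $A$ and $B$ non-constant. By Gauss's lemma we may take $A$ and $B$ to be $2$-integral with leading coefficient $1$. The leading monomials of $\bar A$ and $\bar P_{n-1}$ are positive powers of different variables. By Buchberger's criterion these two polynomials form a Gr\"obner basis, so they generate a proper ideal and have a common zero. Hence $\bar A$ vanishes at the origin. So does $\bar B$, and then $\bar P_n$ has no linear part, a contradiction.
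\end{proof}

\begin{lemma}\label{height}
For $n\ge1$, both coordinates of a common zero of $P_n$ and $P_{n+1}$ have height at most $6H_n/b_n+16$.
\end{lemma}

\begin{proof}
We evaluate all polynomials at the common zero $(x,y)$. Fix an absolute value of $\Q(x,y)$ extending one of the usual absolute values of $\Q$. Let $\epsilon=2$ if it is archimedean, and $\epsilon=1$ otherwise. Let $\Lambda=\max_{k\le n}3^{m_k/b_k}$ if it lies above $3$, and $\Lambda=1$ otherwise. Put $t=\max(1,|x|^{1/2},|y|^{1/3})$. By i) and ii),
$$|E_k|\le(\Lambda t)^{b_k}\le(\Lambda t)^{w_{k-1}/2}\qquad(1\le k\le n).$$
Define
$$\nu_k=\max\big(|P_k|^{1/w_k},\ |P_{k+1}|^{1/w_{k+1}},\ (\Lambda t)^{1/2}\big)\qquad(0\le k\le n).$$
Since $P_{k-1}$ is a root of $X^2+E_kX+P_k-P_{k+1}$, we have
$$|P_{k-1}|\le\epsilon\max\big(|E_k|,|P_k|^{1/2},|P_{k+1}|^{1/2}\big)\le\epsilon\,\nu_k^{w_{k-1}} .$$
Hence $\nu_{k-1}\le\epsilon^{1/w_{k-1}}\nu_k$. As $\nu_n=(\Lambda t)^{1/2}$ and $\sum_k1/w_k\le2$, we get $\nu_0\le\epsilon^2(\Lambda t)^{1/2}$.

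On the other hand, $x^q=P_0+2$ and $y^q=P_1+x$ give $t\le\epsilon\nu_0$. Therefore $t\le\epsilon^6\Lambda$. Now $|x|,|y|\le t^3$, and above $3$ we have $\log\Lambda\le2H_n/b_n+\log3$. Summing over all places bounds both heights by $6H_n/b_n+3\log192$.
\end{proof}

\subsection{The curves $X_n$ and the sets $Z_n$}\label{curves}

For $|u|,|v|<1$ define $\Phi(u,v)=(x,y)$, using principal branches, by
$$x=(2+u)^{1/q},\qquad y=(2+u)^{1/q^2}(1+v/x)^{1/q}.$$
Then $1<|x|<3$ and $|y|<4$. Also $P_0\circ\Phi=u$ and $P_1\circ\Phi=v$, so $(u,v)$ are coordinates on the image of $\Phi$. Through $\Phi$ we regard polynomials as functions of $(u,v)$. A monomial of weight $\le b_n$ is bounded by $2^{b_n}$, so $|E_n|\le\tau_n$ by ii). Cauchy's inequality then gives $|\partial_vE_n|\le1$ for $|v|\le1/2$.

We construct by induction analytic functions $g_n$ on $D(0,\rho_0)$ such that $P_n(u,g_n(u))=0$ and such that, on
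$$\Omega_n=\{(u,v):|u|<\rho_0,\ |v-g_n(u)|\le\tau_n\}\subset\{|v|\le1/2\},$$
we have
\begin{equation}\label{tube}
|\partial_vP_n-1|\le\tfrac12-2^{-n},\qquad|\partial_vP_{n-1}|\le2,\qquad|P_{n-1}|\le4\tau_n .
\end{equation}
For $n=1$ take $g_1=0$. If (\ref{tube}) holds at rank $n$, then on $\Omega_n$
$$|P_{n+1}-P_n|\le20\tau_n^2\le\tau_n/10,\qquad|\partial_v(P_{n+1}-P_n)|\le22\tau_n<2^{-n-1}.$$
On the circle $|v-g_n(u)|=\tau_n/2$ we have $|P_n|\ge\tau_n/4$. By Rouch\'e's theorem, $P_{n+1}(u,\cdot)$ has exactly one zero $g_{n+1}(u)$ inside this circle, and it depends analytically on $u$. Then $\Omega_{n+1}\subset\Omega_n$. Since $|P_n|\le\frac32\tau_n=3\tau_{n+1}$ on $\Omega_n$, the bounds (\ref{tube}) hold at rank $n+1$.

For a polynomial $A$, write $A^{[n]}(u)=A(\Phi(u,g_n(u)))$. Put
$$\varphi_n=P_{n-1}^{[n]},\qquad X_n=\{\Phi(u,g_n(u)):|u|\le\rho\},\qquad Z_n=\{\xi\in X_n:P_{n-1}(\xi)=0\}.$$
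Let $\chi_1(u)$ and $\chi_2(u)$ be the means of $\partial_vP_n$ and $\partial_vP_{n+1}$ on the segment from $g_n(u)$ to $g_{n+1}(u)$. They are analytic, with moduli between $1/2$ and $3/2$. Computing $P_n(u,g_{n+1})$ and $P_{n+1}(u,g_n)$ by integration along this segment gives
\begin{equation}\label{phi}
\varphi_{n+1}=\chi_1\,(g_{n+1}-g_n)=-\frac{\chi_1}{\chi_2}\,\varphi_n\big(\varphi_n+E_n^{[n]}\big).
\end{equation}
Consequently
\begin{equation}\label{nested}
Z_n\subset Z_{n+1}=\{\xi\in X_n:\ P_{n-1}(\xi)\,(P_{n-1}+E_n)(\xi)=0\}.
\end{equation}
If a conjugate of a point of $Z_n$ lies in $Z_{n+1}$, it is a zero of $P_{n-1}$ on $X_n$, and so lies in $Z_n$. Hence
\begin{equation}\label{stable}
\delta(\xi,Z_{n+1})=\delta(\xi,Z_n)\qquad(\xi\in Z_n).
\end{equation}

We call $E_n$ \emph{admissible} if it satisfies i), ii) and

\medskip
\noindent iii) $|E_n|\le e^{-2\ell s_n}$ on $X_n$.
\medskip

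If $E_1,\dots,E_{n-1}$ are admissible, then
\begin{equation}\label{zeros}
|\varphi_n|\ge6(\rho/6)^{s_n}\ \text{ on }|u|=\rho,\qquad\text{and $\varphi_n$ has $s_n$ zeros in }|u|<\rho,
\end{equation}
counted with multiplicity. This is clear for $\varphi_1=u$. If it holds at rank $n$, then iii) gives $|E_n^{[n]}|\le|\varphi_n|/2$ on $|u|=\rho$. So $\varphi_n+E_n^{[n]}$ has $s_n$ zeros in $|u|<\rho$ by Rouch\'e's theorem. By (\ref{phi}), $\varphi_{n+1}$ has $2s_n$ zeros there, and $|\varphi_{n+1}|\ge|\varphi_n|^2/6$ on the circle.

Finally, let $J$ be an ideal of $\Q[x,y]$ containing $P_{n-1}$ and $P_n$. For $\xi\in Z_n$, let $\mu_J(\xi)$ be the least order of vanishing at $u(\xi)$ of the functions $A^{[n]}$, $A\in J$. The curve $P_n=0$ is smooth at $\xi$, with local parameter $u$. So $\mu_J(\xi)$ is the dimension of the local algebra of $\C[x,y]/J\C[x,y]$ at $\xi$. That dimension is the same at all conjugates of $\xi$, whence
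\begin{equation}\label{length}
\sum_{\xi\in Z_n}\delta(\xi,Z_n)\,\mu_J(\xi)\le\dim_\Q\Q[x,y]/J .
\end{equation}

\subsection{Choice of the polynomials $E_n$}

We need a small polynomial $E_n$ that does not vanish too much on $Z_n$. One exists if the relative degrees in $Z_n$ are bounded from \emph{below}, so we carry such a bound through the induction.

\begin{lemma}\label{step}
There is $n_0$, depending only on $q$ and $\ell$, with the following property. Let $n\ge n_0$, let $E_1,\dots,E_{n-1}$ be admissible, and suppose that $\delta(\xi,Z_n)\ge\eta q^2$ for all $\xi\in Z_n$. Then there is an admissible $E_n$ such that $\card Z_{n+1}\ge s_n/2$ and $\delta(\xi,Z_{n+1})\ge\eta q^2$ for all $\xi\in Z_{n+1}$.
\end{lemma}

\begin{proof}
We drop the index $n$ from $s,a,b,H,m,\varphi$, and take $n$ large. The symbols $O$ and $o$ refer to $n\to\infty$, and depend only on $q$ and $\ell$. Note that $H$ is a constant multiple of $s$, while $b=O(\sqrt s)$.

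Put $T=b/8$, an integer, and let $\mathcal M$ be the set of monomials $x^iy^j$ with $0\le i,j<T$. It has $T^2\ge q^2s/128$ elements. They have weight at most $b$, so they are bounded by $2^b=e^{o(s)}$ on the image of $\Phi$. We shall apply Lemma \ref{box} to their restrictions to the graph of $g_n$, with $\rho_0,\rho,\ell$ in place of $R,r,\lambda$.

\medskip
\emph{Step 1: the small polynomials have few common zeros.} Let $\mathcal E$ be the set of integer combinations $G$ of $\mathcal M$ whose coefficients have modulus $\le e^H$ and which satisfy $|G|\le e^{3H/2-2\ell s}$ on $X_n$. Let $J$ be the ideal generated by $P_{n-1}$, $P_n$ and $\mathcal E$, and let $d=\dim_\Q\Q[x,y]/J$.

The monomials that are not leading monomials of elements of $J$ form a basis $\mathcal B$ of the quotient. This set is closed under taking divisors, and its elements $x^iy^j$ satisfy $i<a\le16T$ and $j<b=8T$. So
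$$x^iy^j\longmapsto x^{\lfloor i/16\rfloor}y^{\lfloor j/8\rfloor}$$
maps $\mathcal B$ into $\mathcal B\cap\mathcal M$, and $L=\card(\mathcal B\cap\mathcal M)\ge d/128$.

If $LH\ge5\ell s^2$, then Lemma \ref{box} with $V=2\ell s$ gives a non-trivial combination of $\mathcal B\cap\mathcal M$ lying in $\mathcal E\subset J$. This is impossible. Hence $d<640\ell s^2/H=640q^2s/K$. By (\ref{length}) and the hypothesis,
\begin{equation}\label{base}
\sum_{\xi\in Z_n}\mu_J(\xi)\le\frac{640}{K\eta}\,s<\frac s2 .
\end{equation}

\emph{Step 2: a family of admissible polynomials.} By (\ref{zeros}) and (\ref{base}), not all elements of $\mathcal E$ vanish identically on $X_n$. For each $\xi\in Z_n$, choose $G_\xi\in\mathcal E$ such that $G_\xi^{[n]}$ has the least possible order at $u(\xi)$. A combination $G=\sum c_\xi G_\xi$ has this least order at every point of $Z_n$, provided that $(c_\xi)$ avoids at most $s$ hyperplanes. We can arrange this with integers $0\le c_\xi\le s$.

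For every integer $t$ with $1\le t\le s^2$, the polynomial $E_n=2\cdot3^{-m}tG$ is then admissible. Indeed, the moduli of its coefficients have sum at most $2s^4T^2e^{-H}$, and it is bounded on $X_n$ by $2s^4e^{-H/2-2\ell s}$.

Put $\psi=2\cdot3^{-m}G^{[n]}$. For $\xi\in Z_n$, the smaller of the orders of $\varphi$ and $\psi$ at $u(\xi)$ is $\mu_J(\xi)$. Dividing $\varphi$ and $\psi$ by $\prod_\xi(u-u(\xi))^{\mu_J(\xi)}$, we obtain analytic functions $\varphi^*$ and $\psi^*$ with no common zero in $|u|\le\rho$. Let $Y_t$ be the zero set of $\varphi^*+t\psi^*$ in this disc. The sets $Y_t$ are pairwise disjoint. By Rouch\'e's theorem and (\ref{base}), $\varphi^*+t\psi^*$ has more than $s/2$ zeros there, counted with multiplicity, for $0\le t\le s^2$.

\medskip
\emph{Step 3: the choice of $t$.} Put $V=\sqrt K\,\ell s/12$. Since $\ell T^2H\ge K\ell^2s^2/128$, Lemma \ref{box} gives a non-zero integer combination $A$ of $\mathcal M$, with coefficients of modulus $\le e^H$, such that
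\begin{equation}\label{A}
|A|\le e^{H-V+o(s)}\quad\text{on }X_n .
\end{equation}
The weight of $A$ is smaller than $w_n$, so $P_n$ does not divide $A$.

Write $\{B,B'\}=B_xB'_y-B_yB'_x$, and let
$$\Theta=G\,\{P_{n-1},P_n\}-P_{n-1}\{G,P_n\}.$$
The vector $(\partial_yP_n,-\partial_xP_n)$ is non-zero and tangent along $X_n$. Hence $\Theta^{[n]}$ is the product of $\psi\varphi'-\varphi\psi'$ by a function without zeros. The quotient $\varphi/\psi=\varphi^*/\psi^*$ has a zero but does not vanish identically, so it is not constant. Thus $P_n$ does not divide $\Theta$ either.

The polynomials $A\Theta$ and $P_n$ have rational coefficients and degree $O(\sqrt s)$, and they are coprime by Lemma \ref{irr}. By B\'ezout's theorem, $(A\Theta)^{[n]}$ has $O(s)$ zeros. We may therefore choose $t\in\{1,\dots,s^2\}$ so that $Y_t$ contains none of them. This fixes $E_n$.

\medskip
\emph{Step 4: the new points.} A multiple zero of $\varphi^*+t\psi^*$ is a zero of $\Theta^{[n]}$. So all zeros in $Y_t$ are simple, and $\card Y_t>s/2$. By (\ref{nested}), $Z_{n+1}$ is the union of $Z_n$ and the set of points of $X_n$ above $Y_t$.

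For $\xi\in Z_n$, the required bound on the relative degree follows from (\ref{stable}). If $\xi$ lies above $Y_t$, then $A(\xi)\ne0$. Lemma \ref{liouville}, with (\ref{A}) and Lemma \ref{height}, gives
$$V-o(s)\le\delta(\xi,Z_{n+1})\Big(H+\log T^2+2T\Big(\frac{6H}b+16\Big)\Big)=\delta(\xi,Z_{n+1})\Big(\frac52H+o(s)\Big).$$
Hence
$$\delta(\xi,Z_{n+1})\ge\frac V{3H}=\frac{q^2}{36\sqrt K}\ge\eta q^2 ,$$
as required.
\end{proof}

\subsection{Induction and conclusion}

Take $E_n=0$ for $n<n_0$. By (\ref{nested}), $Z_{n_0}=Z_1$ consists of the single point $(2^{1/q},2^{1/q^2})$, whose relative degree in $Z_{n_0}$ is $q^2$. So Lemma \ref{step} defines $E_n$ successively for all $n\ge n_0$.

Let $n\ge n_0$. Apply (\ref{dim}) and (\ref{length}) at rank $n+1$, with $J=(P_n,P_{n+1})$:
$$\sum_{\xi\in Z_{n+1}}\delta(\xi,Z_{n+1})\,\mu_J(\xi)\le2q^2s_n .$$
Here $\mu_J(\xi)\ge1$, and $\sum\mu_J(\xi)=2s_n$ by (\ref{zeros}). If $q=1$, all the relative degrees are therefore equal to $1$. If $q>1$, at most $s_n/4$ of them exceed $8q^2$, and $8q^2\le D$. In both cases
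\begin{equation}\label{count}
\card\{\xi\in Z_{n+1}:\delta(\xi,Z_{n+1})\le D\}\ge s_n/4 .
\end{equation}

Since $|g_{n+1}-g_n|\le\tau_{n+1}$, the functions $g_n$ converge uniformly on $D(0,\rho_0)$ to an analytic function $g$. By (\ref{nested}), every $Z_n$ lies in the image under $\Phi$ of the graph of $g$.

Put $x_0=2^{1/q}$, $R_1=\rho_0/(4q)$ and $r_1=\rho/q$. For $|x-x_0|<R_1$ we have $|x^q-2|\le4q|x-x_0|<\rho_0$. So
$$(x,F(x))=\Phi\big(x^q-2,\ g(x^q-2)\big)$$
defines an analytic function $F$ on $D(x_0,R_1)$. As $|dx/du|\le1/q$, the points of $Z_n$ satisfy $|x-x_0|\le r_1$. They lie on the graph of $F$.

The function $F$ is transcendental. Otherwise its graph would lie on an irreducible algebraic curve. By (\ref{dim}), this curve is not a component of both $P_n=0$ and $P_{n+1}=0$. B\'ezout's theorem would give $\card Z_{n+1}=O(\sqrt{s_n})$, contrary to (\ref{count}).

Choose rational numbers $x_1$ and $\kappa$ with $|x_1-x_0|\le r_1$ and $2r_1\le\kappa r\le3r_1$, and put
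$$f(z)=F(x_1+\kappa z).$$
Since $R_1/r_1=e^\ell/4>4R/r$, this function is analytic on $D(0,R)$. The map $(x,y)\mapsto((x-x_1)/\kappa,y)$ sends $Z_{n+1}$ into $\Gamma$. It commutes with conjugation and changes heights by a bounded amount. By Lemma \ref{height} and the inequality $b_n\ge q\sqrt{s_n/2}$, for large $n$ the coordinates of the image points have height at most
$$N_n=10K\ell\sqrt{s_n}/q^3 .$$
Given a large $N$, choose $n$ with $N_n\le N<N_{n+1}=\sqrt2\,N_n$. Then (\ref{count}) gives
$$\sigma^*_{D,N}\ge\frac{s_n}4\ge\frac{q^6N^2}{800K^2\ell^2}\ge\frac{D^3N^2}{32^3\cdot800\,K^2(\lambda+6)^2}.$$
This proves Theorem \ref{lower}. \qed

\section{Proof of Theorem \ref{upper}}\label{secupper}

\subsection{Choice of parameters}

The set $\Sigma^*_{D,M,N}$ does not depend on $R$, and $32/(\lambda c_0)$ is continuous in $R$. So we may decrease $R$ and assume that $|z|$ and $|f(z)|$ are bounded on $D(0,R)$ by some $B\ge1$. Write $\Sigma^*(t)$ for $\Sigma^*_{D(t),M(t),N(t)}$.

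Suppose that the theorem is false. Then there is $\theta>1$ such that, for all large $t$,
\begin{equation}\label{many}
c_0\card\Sigma^*(t)\ge V(t),\qquad\text{where }V(t)=\frac{32\theta^4}{\lambda}D(t)^3M(t)N(t).
\end{equation}
The cardinality is allowed to be infinite. Fix a large $t_0$, and let $D_0,M_0,N_0,V_0$ be the values of $D,M,N,V$ at $t_0$. Put
$$T_1=\frac{8\theta^3}\lambda D_0^2N_0,\qquad T_2=\frac{8\theta^3}\lambda D_0^2M_0,\qquad H=T_1M_0+T_2N_0 ,$$
so that $V_0=2\theta D_0H$. Put also
$$L=(\lfloor T_1\rfloor+1)(\lfloor T_2\rfloor+1),\qquad U_0=\log\Big(LB^{T_1+T_2}\Big(4+\frac{3V_0+1}\lambda\Big)\Big),$$
$$W(t)=D(t)\big(H+\log L+T_1M(t)+T_2N(t)\big).$$

As $t_0\to\infty$, we have $T_1+T_2=o(V_0)$, because $D_0M_0$ and $D_0N_0$ tend to infinity. Since $M_0N_0$ is bounded below, we also have $\log L=O(\log(D_0^2M_0N_0))=o(V_0/D_0)$. Therefore $W(t_0)+U_0=V_0/\theta+o(V_0)$. The function $(W(t)+U_0)/V(t)$ is non-increasing. So, if $t_0$ is large enough,
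\begin{equation}\label{gap}
W(t)<V(t)-U_0\qquad\text{for all }t\ge t_0 .
\end{equation}

\subsection{The auxiliary function}

For $t_0$ large we have
$$\lambda LH\ge\lambda T_1T_2H=4\theta^3D_0^2H^2=\theta V_0^2\ge(V_0+\lambda+1)^2 .$$
Apply Lemma \ref{box} to the $L$ functions $z^if(z)^j$ with $0\le i\le T_1$ and $0\le j\le T_2$. It gives a non-zero $P\in\Z[x,y]$, with coefficients of modulus $\le e^H$, such that $F(z)=P(z,f(z))$ satisfies
$$|F|_r\le e^{H+U_0-V_0}.$$
Moreover $|F|\le e^{H+U_0}$ on $D(0,R)$. As $f$ is transcendental, $|F|_r>0$.

\subsection{Extrapolation and conclusion}

The function $V$ is continuous and tends to infinity. So there is a largest $t_1\ge t_0$ with
$$|F|_r\le e^{H+U_0-V(t_1)}.$$
By (\ref{gap}) and the continuity of $W$, there is $t_2>t_1$ with $W(t_2)<V(t_1)-U_0$. Lemma \ref{liouville}, with $Z=\Gamma$ and $U=V(t_1)-U_0$, shows that $P$ vanishes on $\Sigma^*(t_2)$. By (\ref{many}), $F$ has at least $V(t_2)/c_0$ zeros in $|z|\le r$.

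For $|z|,|\alpha|\le r$, the Blaschke factor $R(z-\alpha)/(R^2-\bar\alpha z)$ has modulus at most $e^{-c_0}$. Dividing $F$ by the factors attached to its zeros and applying the maximum principle, we obtain
$$|F|_r\le e^{H+U_0-V(t_2)}.$$
This contradicts the choice of $t_1$. \qed

\section{Proof of Proposition \ref{examples}}

In this section the implied constants may depend on $R$ and $r$.

\subsection{The exponents of the heights}

We choose rationals $\alpha_0=0,\alpha_1,\dots$ in $I=[-r/2,r/2]$ as follows. For $k\ge1$, let $\Pi_k(z)=\prod_{i<k}(z-\alpha_i)$. The inequalities of Chebyshev and Markov give
$$\max_I|\Pi_k|\ge2(r/4)^k,\qquad\max_I|\Pi_k'|\le(2k^2/r)\max_I|\Pi_k| .$$
So $|\Pi_k|\ge(r/4)^k$ on a subinterval of $I$ of length $r/(4k^2)$. Take $\alpha_k$ in this subinterval with $h(\alpha_k)\ll\log(k+1)$.

Let $Q$ be a large integer, and put $f(z)=z+\sum_{k\ge1}e_k\Pi_k(z)$. The value $f(\alpha_k)$ depends only on $e_1,\dots,e_k$. Once $e_1,\dots,e_{k-1}$ are fixed, there are at least two real numbers $e_k$ with
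$$|e_k|\le\big(4/(rQ)\big)^k\qquad\text{and}\qquad f(\alpha_k)\in Q^{-k}\Z .$$
If $Q$ is large enough, the series converges uniformly on $|z|\le3R$, and $|f(z)-z|\le r/2$ there.

We obtain uncountably many functions in this way. If one of them is algebraic over $\C(z)$, it is algebraic over $\Q(z)$, since $\Gamma$ contains infinitely many rational points. This happens only countably often, so we may take $f$ transcendental. We have $|f(\alpha_k)|\le r$ and $h(f(\alpha_k))\ll k$, which proves i). By Rouch\'e's theorem, $f$ has an analytic inverse on $D(0,R)$. It sends $f(\alpha_k)$ to $\alpha_k$, which proves ii).

\subsection{The exponent of the degree}

Let $j$ be the modular invariant. Put $f(z)=j(2i+\kappa z)$, where $\kappa>0$ is rational and $\kappa R\le1/4$. This function is transcendental.

Let $X$ be large. Consider the primitive positive definite integral binary quadratic forms $(a,b,c)$ with $X/2<a<X$ whose root $\tau$ in the upper half-plane satisfies $|\tau-2i|<\kappa r$. They are the primitive lattice points in the dilate by $X$ of a fixed open set, so there are $\gg X^3$ of them. They are reduced, their roots are distinct, and their discriminants satisfy $|\Delta|\le21X^2$. The number $z=(\tau-2i)/\kappa$ has degree at most $4$ and height $\ll\log X$.

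By the theory of complex multiplication (\cite{cox}, \S\S11 and 13), $j(\tau)$ is an algebraic integer. Its conjugates are the values $j(\tau')$, where $\tau'$ runs over the roots of the reduced primitive forms $(a',b',c')$ of discriminant $\Delta$. By Dirichlet's class number formula, there are $\ll|\Delta|^{1/2}\log|\Delta|$ such forms. So $(z,f(z))$ has degree $\ll X\log X$.

Moreover $\log^+|j(\tau')|\ll\operatorname{Im}\tau'\ll X/a'$. For each $a'$ there are $\ll X^2$ reduced forms with $|\Delta|\le21X^2$. Summing over all reduced primitive forms in this range, we find
$$\sum h(j(\tau'))=\sum\log^+|j(\tau')|\ll\sum_{a'\le3X}X^2\cdot\frac X{a'}\ll X^3\log X .$$
Hence at least half of our points $z$ satisfy $h(f(z))\ll\log X$. Taking $X=\varepsilon D/\log D$, with $\varepsilon>0$ small, proves iii). \qed

\end{document}
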